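# The Exact Power of Random Serial Dictatorship for Satisfiability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A greedy algorithm for maximum satisfiability is a serial dictatorship: the variables act one after another, and each picks its best value given the earlier choices. We determine exactly what the two classical greedy rules achieve in a uniformly random order.

For Johnson's algorithm, the approximation ratio is $\sqrt3-1\approx0.732$. This closes the gap between the bounds $2/3+c$ of Costello, Shapira, and Tetali and $0.746$ of Poloczek and Schnitger. For the myopic rule, which maximizes the newly satisfied weight, the ratio is $1-1/e$. The latter guarantee holds for every monotone submodular objective with two actions per agent, including online submodular welfare with two bidders.

We also show that optimizing the order cannot improve the worst case of the myopic rule. The price of serial dictatorship of maximum satisfiability is exactly $e/(e-1)$, and approximating the best order within any constant better than $1-1/e$ requires exponentially many queries. This answers both open questions of Caragiannis and Rathi on satisfiability.

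## 1 Introduction

In a *serial dictatorship*, agents are called in some order, and each takes the action she likes most given what has happened so far. The mechanism originates in house allocation [AS98], but it also describes many of the oldest greedy algorithms. Its designer controls only the order. She can accept an arbitrary order, draw one at random, or search for a good one.

Maximum satisfiability (MAX SAT) is a basic setting in which to compare these options. Each agent controls a Boolean variable, and there are two classical ways for her to evaluate a truth value. Under the *myopic rule*, she adds up the weights of the clauses that it newly satisfies. Under *Johnson's rule* [Joh74], she halves the weight of a clause once for each of its unassigned literals. In the worst order, the two rules obtain $1/2$ and $2/3$ of the optimum, respectively [FNW78, CFZ99].

For neither rule was the value of a random order known. Chen, Friesen, and Zheng [CFZ99] asked whether it improves Johnson's algorithm. Costello, Shapira, and Tetali [CST10] proved a ratio of $2/3+c$ for a small constant $c>0$. Poloczek and Schnitger [PS11] showed that the ratio is at most $2\sqrt{15}-7\approx0.746$. The myopic rule is a case of the greedy algorithm for submodular maximization, whose random-order ratio is at least $0.5096$ [BFFG20]. Korula, Mirrokni, and Zadimoghaddam [KMZ18] asked whether that algorithm achieves $1-1/e$ for submodular welfare.

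Caragiannis and Rathi [CR22] initiated the study of the third option. They defined the *price of serial dictatorship* (PoSD), the worst-case ratio between the optimum and the outcome of the best order, and placed it between $3/2$ and $2$ for MAX SAT. They asked for its exact value, and whether finding a good order takes exponentially many queries.

The common difficulty is that these processes are not monotone. Removing one agent can change the action of every agent after her.

### 1.1 Our contribution

Our main result is that **Johnson's algorithm in random order has approximation ratio exactly $\sqrt3-1$** (Theorem 8). Both the guarantee and the hard instances are new. For the guarantee, each agent spends a fixed budget of dual multipliers, at a rate determined by what she would do if she were called now. Her remaining budget depends only on the past, so later changes in the run cannot affect it. The hard instances steer the algorithm to a saddle point of its potential and keep it there.

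Next, we prove that the myopic rule in random order obtains $1-1/e$ of the optimum for **every monotone submodular objective with two actions per agent** (Theorem 2). This answers the question of [KMZ18] affirmatively for two bidders.

Finally, we show that the PoSD of MAX SAT is **exactly $e/(e-1)$** (Theorem 6). Moreover, beating $1-1/e$ by a constant takes exponentially many queries, even when the benchmark is only the best order (Theorem 7). These results settle Open Questions 3 and 2 of [CR22]. Thus random serial dictatorship, which makes no queries and is truthful without payments, is optimal in both senses. Johnson's rule behaves differently: its best order always achieves $3/4$ (Theorem 12).

| Rule | Worst order | Random order, before | Random order, here | Best order, here |
|---|---|---|---|---|
| Myopic | $1/2$ | $[0.5096,\ 2/3]$ | $1-1/e$ | $1-1/e$ |
| Johnson | $2/3$ | $[2/3+c,\ 0.746]$ | $\sqrt3-1$ | at least $3/4$ |

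### 1.2 Further related work

Our results concern the two classical rules and do not improve the best approximation ratio for MAX SAT. Greedy algorithms that randomize the *actions* achieve $3/4$ [PS11, PSWZ17], also in the submodular setting with two actions [BFNS15], which was studied earlier in [AGR11]. Lalani [Lal26] showed that $3/4$ is optimal for online algorithms in adversarial order.

Some restriction on the number of actions is necessary in Theorem 2, since with four actions the random-order ratio can be $7/12$ [BFFG20]. For submodular welfare with second-order supermodular valuations, a bound of about $0.512$ was recently obtained in [BTW26]. For bipartite matching, an optimal order can be found with polynomially many queries [CMR24].

We build on several known ideas. Removing an agent and reinserting her at a random position goes back to online matching [KVV90, GM08], where the analysis relies on monotonicity. The differential inequality in Section 3 is the one behind the continuous greedy algorithm [CCPV11]. The view of Johnson's rule as the method of conditional expectations appears in [Yan94]. Equivalences and unit clauses are the usual ingredients of hard inputs for it [CFZ99, PS11], and we follow our instances using the differential equation method [Kur70]. The base formula of Section 4 generalizes the three-variable example of [CR22].

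### 1.3 Roadmap

Section 2 fixes notation. Section 3 analyzes the myopic rule for submodular objectives. Section 4 treats the price of serial dictatorship and query complexity. Section 5 is devoted to Johnson's rule.

## 2 Preliminaries

There are $n$ agents. Agent $i\in[n]$ has a set $X_i$ of two actions. These sets are disjoint, and their union is $X$.

An *action subsequence* $S$ is an ordering of some of the agents, and an *action sequence* $\pi$ is an ordering of all of them. We write $\pi^i$ for the part of $\pi$ before $i$, and $S\|i$ for $S$ followed by $i$. We write $S\setminus i$ for $S$ with $i$ deleted, which equals $S$ if $i$ does not appear in $S$.

A *rule* specifies the action that agent $i$ takes after each subsequence $S$. The set of actions taken along $S$ is $A(S)$. Note that $A(S\setminus i)$ is obtained by running the rule afresh on $S\setminus i$. Ties may be broken by any fixed function of $i$ and $S$, and all our results hold for every such function.

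A *binary submodular instance* is a monotone submodular function $f:2^X\to\mathbb R_{\ge0}$ with $f(\emptyset)=0$. We write $f(a\mid B)=f(B\cup\{a\})-f(B)$, and similarly when $a$ is a set. The maximum of $f$ over sets with one action per agent is $\mathrm{OPT}$. Under the *myopic rule*, agent $i$ takes an action of largest marginal value and receives
$$v_i(S)=\max_{a\in X_i}f(a\mid A(S)).$$
The *social welfare* of $\pi$ is $\mathrm{SW}(\pi)=\sum_i v_i(\pi^i)=f(A(\pi))$. A *query* $(i,S)$ returns $v_i(S)$. The PoSD of a class of instances is the supremum of $\mathrm{OPT}/\max_\pi\mathrm{SW}(\pi)$ over the class.

In MAX SAT, we have $X_i=\{x_i,\overline{x_i}\}$. Each clause $C$ is nonempty, contains each variable at most once, and has weight $w(C)\ge0$. The total weight $f(B)$ of the clauses with a literal in $B$ is monotone and submodular. Maximizing $\mathrm{SW}$ through queries on these instances is the problem OSS of [CR22].

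*Johnson's rule* gives each clause not yet satisfied the weight $w(C)2^{-u}$, where $u$ is its number of unassigned literals. The agent then chooses the literal whose clauses have the larger total weight. We denote the weight satisfied at the end by $\mathrm J(\pi)$.

The *random-order ratio* of a rule is the infimum over instances of its expected satisfied weight, for uniformly random $\pi$, divided by $\mathrm{OPT}$. Thus approximation ratios are at most $1$, while the PoSD is at least $1$.

We generate the random sequence $\pi$ by sorting independent uniform *arrival times* $T_1,\dots,T_n\in[0,1]$. Let $S(t)$ be the subsequence of agents arriving before time $t$. Put $S_{-i}(t)=S(t)\setminus i$ and $S_{-ij}(t)=S_{-i}(t)\setminus j$.

**Lemma 1.** *For every agent $i$, every real function $\psi$ of action subsequences, and every $t\in[0,1]$,*
$$\mathbb E\big[\mathbf 1\{T_i<t\}\,\psi(\pi^i)\big]=\mathbb E\int_0^t\psi(S_{-i}(s))\,ds.$$

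*Proof.* We have $\pi^i=S_{-i}(T_i)$, and $T_i$ is uniform and independent of the process $S_{-i}(\cdot)$. ∎

## 3 The Myopic Rule in Random Order

We begin with the general submodular setting.

**Theorem 2.** *On every binary submodular instance, a uniformly random action sequence $\pi$ satisfies*
$$\mathbb E[\mathrm{SW}(\pi)]\ \ge\ \Big(1-\frac2e\Big)\mathrm{OPT}+\frac1e\,f(X)\ \ge\ \Big(1-\frac1e\Big)\mathrm{OPT}.$$

The proof rests on a deterministic inequality. Deleting an agent may change all later actions, but it can only change them into actions that were rejected in the original run. We therefore account for the rejected actions in reverse order.

Let $O=\{o_1,\dots,o_n\}$ be an optimal solution, with $o_i\in X_i$. For a subsequence $S$, let $X_S=\bigcup_{i\in S}X_i$.

**Lemma 3.** *Every action subsequence $S$ satisfies $\sum_{i\in[n]}v_i(S\setminus i)\ge f(O\cup X_S)-f(A(S))$.*

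*Proof.* Rename the agents so that $S=(1,\dots,k)$. Let $b_j$ be the action that agent $j$ rejects in $S$, and let $B_j=\{b_{j+1},\dots,b_k\}$.

In $S\setminus j$, the agents before $j$ act as they do in $S$. Each agent after $j$ takes either her action in $S$ or the one she rejected. Hence $A(S\setminus j)\subseteq A(S)\cup B_j$, and submodularity gives
$$v_j(S\setminus j)\ge f(b_j\mid A(S\setminus j))\ge f(b_j\mid A(S)\cup B_j).$$
The right-hand sides telescope, so $\sum_{j\le k}v_j(S\setminus j)\ge f(X_S)-f(A(S))$.

For $i>k$, we have $v_i(S)\ge f(o_i\mid A(S))\ge f(o_i\mid X_S)$. By submodularity, these terms sum to at least $f(O\cup X_S)-f(X_S)$. Adding the two bounds proves the lemma. ∎

*Proof of Theorem 2.* Let $g(t)=\mathbb E[f(A(S(t)))]$. This is a polynomial in $t$ with $g(0)=0$ and $g(1)=\mathbb E[\mathrm{SW}(\pi)]$. Lemma 1 gives $g(t)=\int_0^t\sum_i\mathbb E[v_i(S_{-i}(s))]\,ds$. By Lemma 3,
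$$g'(t)\ge\mathbb E[f(O\cup X_{S(t)})]-g(t).$$
Each agent belongs to $S(t)$ with probability $t$. As in the sampling lemma of [FMV11], submodularity yields
$$\mathbb E[f(O\cup X_{S(t)})]\ge f(O)+t\sum_i f(X_i\mid O\cup X_1\cup\dots\cup X_{i-1})=(1-t)\mathrm{OPT}+t\,f(X).$$
Multiplying the differential inequality by $e^{t-1}$ and integrating, we obtain
$$g(1)\ge\int_0^1e^{t-1}\big((1-t)\mathrm{OPT}+t\,f(X)\big)\,dt=\Big(1-\frac2e\Big)\mathrm{OPT}+\frac1e\,f(X).$$
Finally, $f(X)\ge\mathrm{OPT}$ by monotonicity. ∎

In online submodular welfare, items arrive one at a time, and the greedy algorithm gives each to a bidder of largest marginal value. Regarding the items as agents and the bidders as their actions, we obtain the following.

**Corollary 4.** *For two bidders with monotone submodular valuations, the greedy algorithm is $(1-1/e)$-competitive in random order. The same holds for any number of bidders if each item is available to only two of them.*

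## 4 The Limits of Optimizing the Order

We now show that the constant in Theorem 2 cannot be improved by choosing the order. Both results of this section use the same *base formula*.

Fix integers $L\ge1$ and $n>L$, and put
$$\omega_k=\frac{(n-1-k)!}{(n-1)!},\qquad e_L=\sum_{k=0}^L\frac1{k!},\qquad \eta=\frac2{L!}.$$
For each $j\in[n]$ and each $K\subseteq[n]\setminus\{j\}$ with $|K|\le L$, the base formula contains the clause $x_j\vee\bigvee_{i\in K}\overline{x_i}$ with weight $\omega_{|K|}$. Since $\binom{n-1}k\omega_k=1/k!$, the total weight is $ne_L$. The all-True assignment satisfies all of it, while the all-False assignment satisfies weight $n(e_L-1)$.

For an unassigned variable $x_i$, let $P_i$ and $N_i$ be the total weights of the unsatisfied base clauses containing $x_i$ and $\overline{x_i}$, respectively.

**Lemma 5.** *(a) If all assigned variables are False, then $N_i+\eta>P_i$, and $N_i$ depends only on the number of assigned variables. (b) If all assigned variables are True, then $P_i>N_i$.*

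*Proof.* Suppose that $s$ variables are False and the others are unassigned. A base clause is unsatisfied exactly when its set $K$ avoids these $s$ variables. Hence
$$P_i=\sum_{k=0}^L\binom{n-1-s}k\omega_k.$$
For a set $K$ of size $k$ that contains $i$, there are $n-k$ choices of $j$. Since $(n-k)\omega_k=\omega_{k-1}$,
$$N_i=\sum_{k=1}^L\binom{n-1-s}{k-1}(n-k)\omega_k=\sum_{k=0}^{L-1}\binom{n-1-s}k\omega_k.$$
So $P_i-N_i=\binom{n-1-s}L\omega_L\le1/L!<\eta$, which proves (a).

In case (b), no clause containing the literal $x_i$ has been satisfied, so $P_i=e_L$. Also, $N_i$ is at most its initial value $e_L-1/L!$. ∎

### 4.1 The price of serial dictatorship

**Theorem 6.** *Both for MAX SAT and for binary submodular instances, the price of serial dictatorship is $e/(e-1)$, and the random-order ratio of the myopic rule is $1-1/e$.*

*Proof.* Theorem 2 gives one direction of each claim. For the other, add to the base formula a unit clause $\overline{x_i}$ of weight $\eta$ for every $i$. By Lemma 5(a) and induction, every agent chooses False in every action sequence. So every sequence has welfare $n(e_L-1+\eta)$, whereas $\mathrm{OPT}\ge ne_L$. As $L\to\infty$, the quotient $(e_L-1+\eta)/e_L$ tends to $1-1/e$. ∎

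Since $e/(e-1)>3/2$, no method of ordering the agents attains the factor $3/2$ contemplated in [CR22].

### 4.2 Query complexity

In the instance above, all sequences are equally bad. We next hide a good sequence in it.

**Theorem 7.** *For every $\varepsilon>0$ there is an $L$ such that the following holds for all sufficiently large $n$. For every randomized algorithm making at most $e^{n/64}$ queries, there is an OSS instance with $2n+1$ agents and clauses of length at most $L+1$ on which its expected welfare is at most $(1-1/e+\varepsilon)\max_\pi\mathrm{SW}(\pi)$.*

*Proof.* Let $H$ be a uniformly random subset of $[n]$. Add to the base formula a *switch* variable $y$, *key* variables $u_1,\dots,u_n$, and the following clauses:

- $y\vee\overline{x_i}$, of weight $\eta$, for each $i\in[n]$;
- $\overline y$, of weight $5n\eta/4$;
- $\overline y\vee\overline{u_\ell}$, of weight $\eta$, for each $\ell\in[n]$;
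- $y\vee\overline{u_\ell}$, of weight $2\eta$, for each $\ell\notin H$;
- $\overline{u_\ell}$, of weight $2\eta$, for each $\ell\in H$.

The new clauses have total weight less than $6n\eta$. The keys always choose False, since they occur only negatively.

For a subsequence containing $y$, let $R$ be the set of indices $\ell$ such that $u_\ell$ does not precede $y$. When $y$ acts, False has value $5n\eta/4+\eta|R|$. True has value at most $n\eta+2\eta|R\setminus H|$, with equality if no $x_i$ has acted.

Suppose that $|[n]\setminus H|>n/4$. Call the keys indexed by $H$, then $y$, and then all the $x_i$. Here $R=[n]\setminus H$, so $y$ chooses True. By Lemma 5(b), all the $x_i$ then choose True. Thus $\max_\pi\mathrm{SW}(\pi)\ge ne_L$. By Hoeffding's inequality, the assumption on $H$ fails with probability at most $e^{-n/8}$.

Call a subsequence *safe* if it does not contain $y$, or if $|R\setminus H|-|R\cap H|<n/4$. Along a safe subsequence, every agent chooses False and receives a value that does not depend on $H$:

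- The switch chooses False by the comparison above and receives $5n\eta/4+\eta|R|$.
- Each $x_i$ chooses False by Lemma 5(a) and receives $N_i+\eta$.
- Each key receives $3\eta$ if it precedes $y$ or $y$ is absent, and $2\eta$ otherwise.

Call these the *default values*. A safe action sequence has welfare at most $n(e_L-1+6\eta)$. For a fixed subsequence containing $y$, the quantity $|R\setminus H|-|R\cap H|$ is a sum of at most $n$ independent fair signs. Hence any fixed subsequence is unsafe with probability at most $e^{-n/32}$.

Now fix the coins of the algorithm, and answer its queries with the default values. This produces a list that does not depend on $H$, consisting of the subsequence $S\|i$ for each query $(i,S)$, followed by the output. If all members of the list are safe, the true execution coincides with this one. Therefore
$$\mathbb E_H\left[\frac{\mathrm{SW}(\text{output})}{\max_\pi\mathrm{SW}(\pi)}\right]\le\frac{e_L-1+6\eta}{e_L}+(e^{n/64}+1)e^{-n/32}+e^{-n/8}.$$
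The right-hand side is at most $1-1/e+\varepsilon$ if we take first $L$ and then $n$ large. Averaging over the coins, as in Yao's principle [Yao77], gives a fixed set $H$ for which the claimed bound holds. ∎

## 5 Johnson's Rule

We now turn to our main result.

**Theorem 8.** *The random-order ratio of Johnson's rule is exactly $\sqrt3-1$. The upper bound holds already for clauses with at most two literals.*

Throughout this section, we use the constants
$$\tau=2\sqrt3-3\approx0.464,\qquad\rho=\frac{1+\tau}2=\sqrt3-1,$$
which satisfy $\tau^2=3-6\tau$.

We encode a partial assignment by $z\in\{-1,0,1\}^n$, where $1$ means True, $-1$ means False, and $0$ means unassigned. We write $i\in C$ if variable $i$ occurs in clause $C$. In that case, $s_i^C=1$ if it occurs positively and $s_i^C=-1$ otherwise. Define
$$\Phi(z)=\sum_Cw(C)\Big(1-\prod_{j\in C}\frac{1-s_j^Cz_j}2\Big),$$
$$h_i^C(z)=s_i^C\,2^{-|C|}\prod_{j\in C\setminus\{i\}}(1-s_j^Cz_j),\qquad h_i(z)=\sum_{C\ni i}w(C)\,h_i^C(z).$$
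The potential $\Phi(z)$ is the expected satisfied weight when the unassigned variables are set uniformly at random. Setting an unassigned $z_i$ to $a\in\{-1,1\}$ changes $\Phi$ by $a\,h_i(z)$. Johnson's rule chooses the sign of $h_i(z)$, so it increases $\Phi$ by $|h_i(z)|$.

### 5.1 The guarantee

After renaming literals, we may assume that the all-True assignment is optimal. Then $\mathrm{OPT}$ is the total weight of the clauses that have a positive literal.

Let $z^{-i}(t)$ be the partial assignment produced by $S_{-i}(t)$. Let $a_i(t)\in\{-1,1\}$ be the action that agent $i$ would take after $S_{-i}(t)$. By Lemma 1,
$$\mathbb E[\mathrm J(\pi)]=\Phi(0)+\sum_i\mathbb E\int_0^1|h_i(z^{-i}(t))|\,dt.\tag{1}$$

We will bound $|h_i|$ from below by a multiple of $h_i$, which splits over the clauses. For a step function $a:[0,1]\to\{-1,1\}$, define the *budget* and the *rate*
$$R_a(t)=\max\Big\{0,\ \tau-\int_0^t(2-a(s))\,ds\Big\},\qquad r_a(t)=(2-a(t))\,\mathbf 1\{R_a(t)>0\}.$$
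So the budget starts at $\tau$, and is spent at rate $1$ while $a=1$ and at rate $3$ while $a=-1$. In particular,
$$\int_t^1r_a(s)\,ds=R_a(t)\le\max\{0,\tau-t\},\qquad\int_0^1r_a(s)\,ds=\tau.\tag{2}$$

Write $R_i=R_{a_i}$ and $r_i=r_{a_i}$. If $a_i(t)=1$, then $h_i(z^{-i}(t))\ge0$ and $r_i(t)\le1$. If $a_i(t)=-1$, then $h_i(z^{-i}(t))\le0$ and $r_i(t)\ge0$. In both cases $|h_i|\ge r_ih_i$. Hence (1) implies
$$\mathbb E[\mathrm J(\pi)]\ge\sum_Cw(C)\,\gamma(C),\quad\text{where}\quad\gamma(C)=1-2^{-|C|}+\sum_{i\in C}\mathbb E\int_0^1r_i(t)\,h_i^C(z^{-i}(t))\,dt.\tag{3}$$

The critical clauses are the implications $x_i\vee\overline{x_j}$. The next lemma handles them.

**Lemma 9.** *Any two step functions $a,b:[0,1]\to\{-1,1\}$ satisfy $\int_0^1(bR_a+aR_b)\,dt\ge-\tau^2/3$.*

*Proof.* Let
$$V(t)=\tfrac12\max\{R_a(t),R_b(t)\}^2-\tfrac16\min\{R_a(t),R_b(t)\}^2.$$
This function is continuous, with $V(0)=\tau^2/3$ and $V(1)=0$. It suffices to prove that $bR_a+aR_b\ge V'$ outside a finite set.

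Split $[0,1]$ into finitely many intervals on each of which $a$ and $b$ are constant, both budgets are linear, and one budget is at least the other. By symmetry, consider an interval on which $R_a\ge R_b$. There $V'=-(2-a)R_a+\frac13(2-b)R_b$, and this formula is also valid when a budget is zero. Since $2-a+b\ge0$, we get
$$bR_a+aR_b-V'=(2-a+b)R_a+\Big(a+\frac{b-2}3\Big)R_b\ \ge\ \frac43(1+b)R_b\ \ge\ 0.\qquad∎$$

**Lemma 10.** *Every clause $C$ has $\gamma(C)\ge0$. If $C$ has a positive literal, then $\gamma(C)\ge\rho$.*

*Proof.* First let $C=x_i\vee\overline{x_j}$. Then $h_i^C=(1+z_j)/4$ and $h_j^C=-(1-z_i)/4$. Both rates integrate to $\tau$, so the constant terms cancel:
$$\gamma(C)=\frac34+\frac14\,\mathbb E\left[\int_0^1r_i(t)z_j^{-i}(t)\,dt+\int_0^1r_j(t)z_i^{-j}(t)\,dt\right].$$
Let $a(t)$ and $b(t)$ be the actions that agents $i$ and $j$, respectively, would take after $S_{-ij}(t)$. These two functions are independent of $T_i$ and $T_j$.

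In the run without $i$, agent $j$ acts after $S_{-ij}(T_j)$. Thus $z_j^{-i}(t)=b(T_j)\mathbf 1\{T_j<t\}$, and by (2) the first integral equals $b(T_j)R_i(T_j)$. Up to time $T_j$, the subsequences $S_{-i}(t)$ and $S_{-ij}(t)$ coincide, so $a_i=a$ on $[0,T_j]$. A budget depends only on the past, and hence $R_i(T_j)=R_a(T_j)$.

The first integral therefore equals $b(T_j)R_a(T_j)$. In the same way, the second equals $a(T_i)R_b(T_i)$. Averaging over $T_i$ and $T_j$ and applying Lemma 9, we obtain
$$\gamma(C)=\frac34+\frac14\,\mathbb E\int_0^1(bR_a+aR_b)\,dt\ \ge\ \frac34-\frac{\tau^2}{12}=\rho.$$

For all other clauses, a cruder estimate suffices. Let $k=|C|$ and $i\in C$. The product in the definition of $h_i^C(z^{-i}(t))$ lies between
$$m(t)=\prod_{j\in C\setminus\{i\}}\mathbf 1\{T_j\ge t\}\qquad\text{and}\qquad M(t)=\prod_{j\in C\setminus\{i\}}\big(1+\mathbf 1\{T_j<t\}\big).$$
The function $m$ is non-increasing, with expectation $(1-t)^{k-1}$. The function $M$ is non-decreasing, with expectation $(1+t)^{k-1}$.

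By (2), the measure $r_i(t)\,dt$ has the same mass as Lebesgue measure on $[0,\tau]$, and it has no more mass to the right of any point. So for every realization of the arrival times,
$$\int_0^1r_i\,m\,dt\ge\int_0^\tau m\,dt\qquad\text{and}\qquad\int_0^1r_i\,M\,dt\le\int_0^\tau M\,dt.$$
Taking expectations, each positive literal and each negative literal contributes to the sum in (3) at least
$$\frac{1-(1-\tau)^k}{k\,2^k}\ge0\qquad\text{and}\qquad-\frac{(1+\tau)^k-1}{k\,2^k}=-\frac{\rho^k-2^{-k}}k,$$
respectively. In particular, every clause has $\gamma(C)\ge1-\rho^k\ge0$.

Now suppose that $C$ has a positive literal.

- If $k=1$, then $\gamma(C)\ge\frac12+\frac\tau2=\rho$.
- If $k=2$, the only remaining case is that both literals are positive. Then $\gamma(C)\ge\frac34>\rho$.
- If $k=3$, there are at most two negative literals. Using $\tau^2=3-6\tau$ and $\tau^3=39\tau-18$, we get
$$\gamma(C)\ge\frac78+\frac{1-(1-\tau)^3}{24}-\frac{2\big((1+\tau)^3-1\big)}{24}=\frac78-\frac{3\tau+9\tau^2+\tau^3}{24}=\frac78-\frac{9-12\tau}{24}=\rho.$$
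- If $k=4$, then $\gamma(C)\ge\frac{15}{16}-\frac34\big(\rho^4-\frac1{16}\big)>0.76>\rho$.
- If $k\ge5$, then $\gamma(C)\ge1-\rho^5>0.78>\rho$. ∎

Inequality (3) and Lemma 10 give $\mathbb E[\mathrm J(\pi)]\ge\rho\cdot\mathrm{OPT}$, which is the first half of Theorem 8.

### 5.2 Matching instances

Our instances have two groups of variables. The average sign of the first group will fall to $-\tau$, the average sign of the second will rise to $\tau$, and both will then stay in place. This resting point is unstable, so we tune a small parameter $c$ to put the process on a trajectory that converges to it.

Let $\sigma(s)=\max\{-1,\min\{1,s\}\}$, and fix $\delta\in(0,\tau)$.

**Lemma 11.** *There are a number $c\in[-\delta,0]$ and continuously differentiable functions $\alpha,\beta$ on $[0,1]$ with $\alpha(0)=\beta(0)=0$ such that*
$$\alpha'=\sigma\Big(\frac{\alpha+\beta+c}\delta\Big),\qquad\beta'=\sigma\Big(\frac{\alpha+\tau}\delta\Big),\qquad|\alpha(1)+\tau|\le\delta,\qquad|\beta(1)-\tau|\le3\delta.$$

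*Proof.* Let $\lambda=(\sqrt5-1)/2$, so that $\lambda^2=1-\lambda$ and $\lambda>\tau$. For a parameter $t_0\in[0,1]$, define
$$p(t)=\begin{cases}-\delta+(1-\lambda)\delta\,e^{(t-t_0)/\delta}&\text{if }t\le t_0,\\-\lambda\delta\,e^{-\lambda(t-t_0)/\delta}&\text{if }t\ge t_0,\end{cases}\qquad q(t)=-\frac1\delta\int_t^\infty p(s)\,ds.$$
We have $-\delta\le p\le0$ everywhere, so $q'=p/\delta=\sigma(p/\delta)$.

For $t\ge t_0$, we have $q(t)=\delta e^{-\lambda(t-t_0)/\delta}\le\delta$ and $p'=(p+q)/\delta$. For $t\le t_0$, we have $p\le-\lambda\delta$, hence $q(t)\ge\delta+\lambda(t_0-t)$, and $p'=p/\delta+1$. In both ranges, therefore,
$$p'=\sigma(p/\delta)+\sigma(q/\delta).$$

The value $q(0)$ is continuous in $t_0$. It equals $\delta<\tau$ for $t_0=0$ and exceeds $\lambda>\tau$ for $t_0=1$. Choose $t_0$ so that $q(0)=\tau$, and set
$$c=p(0),\qquad\alpha=q-\tau,\qquad\beta=p-c-\alpha.$$
The initial conditions and the differential equations follow. Since $t_0\le1$, we have $0\le q(1)\le\delta$. This gives the bounds on $\alpha(1)+\tau=q(1)$ and $\beta(1)-\tau=p(1)-c-q(1)$. ∎

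*Proof of the upper bound in Theorem 8.* The formula has variables $x_1,\dots,x_n$ and $y_1,\dots,y_n$. Its *main clauses* are:

- $x_i\vee\overline{y_j}$ and $\overline{x_i}\vee y_j$, each of weight $1/n$, for all $i,j$;
- $x_i\vee\overline{x_j}$, of weight $1/n$, for all ordered pairs $i\ne j$;
- $y_j$, of weight $\tau$, for all $j$.

The all-True assignment shows that $\mathrm{OPT}\ge(3+\tau)n-1$.

Each variable also draws an independent uniform number $\theta\in[-1,1]$. Its *bias* is $c+\delta\theta$ if it is an $x$-variable and $\delta\theta$ if it is a $y$-variable. We add a unit clause on that variable whose sign is the sign of the bias and whose weight is the absolute value of the bias. These clauses have total weight at most $3\delta n$. We first analyze this random formula and fix the numbers $\theta$ at the end.

Let $\alpha_n(t)$ be $1/n$ times the sum of the signs chosen by the $x$-variables arriving before time $t$. Define $\beta_n(t)$ in the same way for the $y$-variables. Each pair of opposite implications between variables $i$ and $j$ contributes $z_j/(2n)$ to $h_i$. So a variable arriving at time $T$ has
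$$2h=\begin{cases}\alpha_n(T)+\beta_n(T)+c+\delta\theta&\text{for an }x\text{-variable},\\\alpha_n(T)+\tau+\delta\theta&\text{for a }y\text{-variable},\end{cases}\tag{4}$$
and it chooses the sign of this number. Ties have probability zero.

Define the *ideal sign* of a variable by replacing $\alpha_n,\beta_n$ in (4) with the functions $\alpha,\beta$ of Lemma 11. Let $\tilde\alpha_n,\tilde\beta_n$ be defined like $\alpha_n,\beta_n$, but from the ideal signs. Within each group, the pairs (arrival time, ideal sign) are independent and identically distributed.

For a fixed number $s$, the sign of $s+\delta\theta$ has expectation $\sigma(s/\delta)$. So Lemma 11 gives $\mathbb E[\tilde\alpha_n(t)]=\alpha(t)$ and $\mathbb E[\tilde\beta_n(t)]=\beta(t)$. By the Glivenko–Cantelli theorem, applied separately to the positive and the negative signs, the bounded random variable
$$\Delta=\sup_{t\in[0,1]}\big(|\tilde\alpha_n(t)-\alpha(t)|+|\tilde\beta_n(t)-\beta(t)|\big)$$
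satisfies $\mathbb E[\Delta]\to0$ as $n\to\infty$.

Let $D_k$ be the number of variables among the first $k$ arrivals whose actual and ideal signs differ. At the time $T$ of arrival number $k+1$, the error
$$\xi_k=|\alpha_n(T)-\alpha(T)|+|\beta_n(T)-\beta(T)|$$
is at most $\Delta+2D_k/n$.

Condition on all arrival times and on the numbers $\theta$ of the first $k$ arrivals. This determines $\xi_k$ and leaves the next $\theta$ uniform. The two signs of the next variable can differ only if $\delta\theta$ falls in a given interval of length at most $\xi_k$. This has probability at most $\xi_k/(2\delta)$. Hence the numbers $d_k=\mathbb E[\Delta+2D_k/n]$ satisfy
$$d_{k+1}\le\Big(1+\frac1{\delta n}\Big)d_k,\qquad\text{and so}\qquad d_{2n}\le e^{2/\delta}\,\mathbb E[\Delta]\to0.$$
Together with Lemma 11, this shows that
$$\mathbb E\big[|\alpha_n(1)+\tau|+|\beta_n(1)-\tau|\big]\le4\delta+o(1).\tag{5}$$

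Consider a complete assignment in which the two groups have average signs $a$ and $b$. It leaves unsatisfied the weights $n(1-ab)/2$, $n(1-a^2)/4$, and $n\tau(1-b)/2$ in the three families of main clauses. So it satisfies main clauses of weight at most $n\Psi(a,b)$, where
$$\Psi(a,b)=\frac94+\frac{ab}2+\frac{a^2}4+\frac{\tau(1+b)}2.$$
This function is $1$-Lipschitz in each coordinate on $[-1,1]^2$, and
$$\Psi(-\tau,\tau)=\frac{9+2\tau+\tau^2}4=3-\tau.$$
Using (5) and adding the weight of the bias clauses, we get $\mathbb E[\mathrm J(\pi)]\le(3-\tau+7\delta+o(1))\,n$.

Some fixed choice of the numbers $\theta$, with no ties in any order, satisfies the same bound. Letting first $n\to\infty$ and then $\delta\to0$, we conclude that the random-order ratio is at most
$$\frac{3-\tau}{3+\tau}=\sqrt3-1.\qquad∎$$

### 5.3 The best order

Unlike the myopic rule, Johnson's rule has a strictly better worst case when the order is optimized.

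**Theorem 12.** *Every formula has an action sequence $\pi$ with $\mathrm J(\pi)\ge\frac34\mathrm{OPT}$.*

*Proof.* Assume again that the all-True assignment is optimal. As long as some remaining agent would choose True, call her. Let $z$ be the partial assignment at which this stops, and call the remaining agents in any order. Every agent with $z_i=0$ has $h_i(z)\le0$, and $\Phi$ never decreases. Hence
$$\mathrm J(\pi)\ge\Phi(z)+\frac12\sum_{i:\,z_i=0}h_i(z).$$
On the right-hand side, the weight of a clause satisfied by $z$ has coefficient $1$. Consider any other clause, with $p$ positive and $q$ negative unassigned literals, and let $k=p+q$. Its coefficient is $1-(2+q-p)/2^{k+1}$, which is non-negative.

If this clause has a positive literal, then that literal is unassigned, so $q-p\le k-2$. The coefficient is then at least $1-k/2^{k+1}\ge3/4$. ∎

The proof uses an optimal assignment, so it shows only that such an order exists.

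> **Open Question:** What is the exact guarantee of Johnson's rule in the best order, and can an order achieving $3/4$ be found in polynomial time?
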